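\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{icor}{Corollary}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{{\bar\tau}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\divi}{div}
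\DeclareMathOperator{\Sha}{Sha}

\begin{document}
\title[Height pairings and supersingular primes]{Height pairings, supersingular primes and six exponentials: Elliptic curves of rank two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Height pairings, $p$-adic regulators, supersingular primes, fine Selmer groups}

\begin{abstract}
Let $E$ be an elliptic curve over an imaginary quadratic field $K$ whose $K$-points are Zariski dense in its Weil restriction to $\QQ$. Suppose that $E(K)$ has rank two, or that it has rank three and $E$ is defined over $\QQ$. We prove that the two-variable $p$-adic regulator of $E/K$ is non-zero at every split supersingular prime $p$. The canonical $p$-adic height pairing is therefore non-degenerate along all but at most three $\ZZ_p$-extensions of $K$. At an arbitrary prime, the radical of the pairing meets the kernel of the $p$-adic logarithms trivially along all but at most one $\ZZ_p$-extension. Complex multiplication is not assumed. The proofs rest on a six exponentials theorem for $p$-adic heights.
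\end{abstract}
\maketitle

\section{Introduction}

Formulas of Gross--Zagier type and Rubin's formula \cite{ru94} express a derivative of a $p$-adic $L$-function as a $p$-adic height. Such a formula determines an order of vanishing only if the height pairing is non-degenerate. For the multiplicative group, B\"uy\"ukboduk \cite{buy} computes Nekov\'a\v{r}'s pairing over $\QQ$ and over imaginary quadratic fields. The values he finds are linear forms in $p$-adic logarithms of algebraic numbers, to which Brumer's theorem \cite{bru} applies. In higher rank, non-degeneracy for $\Gm$ is the Gross--Kuz'min conjecture. OpenAI has recently announced a proof of that conjecture (see \cite{feng} for an account), which is not used here.

Much less is known for elliptic curves. Non-degeneracy of the cyclotomic height was conjectured by Schneider \cite{sch} at ordinary primes, and the supersingular counterpart is due to Bernardi and Perrin-Riou \cite{bpr,pr93}; see \cite[\S4]{sw} for both. For curves of rank one over $\QQ$, it is known in the ordinary CM case by Bertrand \cite{bert}, and in the supersingular case by an elementary rationality argument (see \cite{pr93,kob}). In higher rank the regulator is a non-linear expression in heights. To our knowledge, the literature establishes its non-vanishing only through computations with particular curves or families.

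In this paper we prove non-degeneracy in ranks two and three. We work over an imaginary quadratic field $K$ and use all of its $\ZZ_p$-extensions together. Let $E/K$ be an elliptic curve of rank $r$. Every continuous id\`ele class character $\lambda:\mathbb{A}_K^\times/K^\times\to\CC_p$ gives a height pairing $\langle\,,\,\rangle_\lambda$ on $E(K)$, once splittings of the Hodge filtration above $p$ have been chosen. The canonical splittings are the eigenlines of Frobenius, and a supersingular prime has two of them. The characters $\lambda$ form a plane, and the discriminant $\Reg(\lambda)$ of the pairing is a form of degree $r$ on it. This is the \emph{two-variable regulator}, which appears in the conjectural leading term of the two-variable $p$-adic $L$-function of $E/K$. Our hypothesis is the following.
\begin{itemize}
\item[$\mathbf{(H)}$] $E(K)$ is Zariski dense in $\mathrm{Res}_{K/\QQ}E$. Moreover, either $r=2$, or $r=3$ and $E$ is defined over $\QQ$.
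\end{itemize}
For $r>0$, density fails only if $E$ is $K$-isogenous to a curve $E'/\QQ$ with $\rank E'(\QQ)=r$. For $E$ defined over $\QQ$, density means that $E(\QQ)$ and $E^K(\QQ)$ are both infinite, where $E^K$ is the quadratic twist.

\begin{thma}[Theorem \ref{thm:A} below]
Assume $\mathbf{(H)}$. Suppose that $p$ splits in $K$ and that $E$ has good supersingular reduction at both primes above $p$. Then, for each choice of Frobenius eigenlines, $\Reg$ is a non-zero form. In particular, the canonical height pairing on $E(K)$ is non-degenerate along all but at most $r$ of the $\ZZ_p$-extensions of $K$.

If $E$ is defined over $\QQ$ with good supersingular reduction at $p$, the same holds for the splittings induced by either eigenline over $\QQ_p$, whether or not $p$ splits in $K$.
\end{thma}

The theorem applies, for example, to every curve of rank two over $\QQ$, at every supersingular prime, over every $K$ for which $E^K$ has rank one.

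Our second result has no hypothesis on the reduction. Let $\mathcal R\subset E(K)\otimes\CC_p$ be the common kernel of the two $p$-adic logarithms of $E$. This is the Mordell--Weil part of the fine Selmer group. For $y\in\mathcal R$, the linear form $\langle\,\cdot\,,y\rangle_\lambda$ does not depend on the splittings.

\begin{thmb}[Theorem \ref{thm:B} below]
Assume $\mathbf{(H)}$ and let $p$ be any prime. Along all but at most one $\ZZ_p$-extension of $K$, no non-zero element of $\mathcal R$ is orthogonal to $E(K)$. If $r=3$, the exception can only be the cyclotomic or the anticyclotomic extension.
\end{thmb}

For the cyclotomic extension of $\QQ$, the corresponding assertion is the non-vanishing of Perrin-Riou's regulator \cite{pr93}, or of the Bockstein regulator of \cite{bks}. It is the elliptic analogue of the Gross--Kuz'min conjecture, and Theorem B has a consequence of the same kind.

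\begin{icor}[Corollary \ref{cor:fine} below]
Assume $\mathbf{(H)}$ with $r=3$, and let $p$ be an odd prime of good reduction. Along every $\ZZ_p$-extension of $K$, with at most one exception, the following holds: $\Sha(E/K)[p^\infty]$ is finite if and only if the dual fine Selmer group is torsion and its characteristic power series has a simple zero at the trivial character.
\end{icor}

We do \emph{not} prove the cyclotomic conjecture. The cyclotomic extension may be among the exceptions above, and Remark \ref{rem:limit} explains why the method stops there.

The proof runs as follows. At a supersingular prime the Frobenius eigenlines are not defined over $\QQ_p$. As a result, $\Reg=0$ forces a non-zero $y\in\mathcal R$ into the radical of all the pairings at once. For a curve of rank two over $\QQ$, the cyclotomic direction makes $y$ orthogonal to two independent points, and the anticyclotomic direction supplies a third. Theorem \ref{thm:six} shows that three are too many.

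That theorem is modelled on the $p$-adic six exponentials theorem \cite{ser66}. It belongs to the study of analytic subgroups of algebraic groups \cite{wal79,wal88}, and we use Serre's parametrization of semi-abelian varieties from the appendix to \cite{wal79}. The determinant method is Laurent's \cite{lau}, and the zero estimate follows Moreau \cite{mor} and Philippon \cite{phi}. The extension of $E$ by $\Gm^2$ that arises is not split. Treating all of its coordinates as functions of order two would require four points. To reach three, we write a large translation as a sum of small ones, and estimate the determinant by Taylor expansion in the translation.

The paper is organized as follows. Section \ref{sec:hts} recalls the height pairings and extracts algebraic numbers from them. Section \ref{sec:zero} contains the zero estimate and Section \ref{sec:det} the six exponentials theorem. Theorems A and B are proved in Section \ref{sec:main}, and the Corollary in Section \ref{sec:fine}.

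\subsection{Notation and hypotheses}
Fix a prime $p$, an imaginary quadratic field $K$, and a model $y^2=x^3+a_4x+a_6$ of $E$ over $\oo_K$. When $E$ is defined over $\QQ$ we take $a_4,a_6\in\ZZ$. Put $\omega=dx/2y$. Let $\tau,\bt$ be the two embeddings $K\to\CC_p$; whatever is defined for $\tau$ is also defined for $\bt$. Let $\FF=\QQ_p\cdot\tau(K)$, with ring of integers $\oo$. We normalize $v_p(p)=1$ and $\log_p p=0$.

If $X$ is a free abelian group with a chosen basis, $X[S]$ denotes the set of elements whose coordinates all lie in $[0,S]$. Hypothesis $\mathbf{(H)}$ is not used before Section \ref{sec:main}.

\section{Height pairings}\label{sec:hts}

\subsection{The sigma function}
Let $\sigma_\tau$ and $\wp_\tau$ be the Weierstrass series of $(E^\tau,\omega)$. Fix an integer $c\geq1$ so large that $\sigma_\tau(z)/z$ and $z^2\wp_\tau(z)$ lie in $1+p\,\oo\langle z/p^c\rangle$, and that $\exp_\tau=(\wp_\tau,\wp'_\tau/2)$ is an isomorphism from the disc $\DD=\{v_p(z)\geq c\}$ onto an open subgroup of $E^\tau(\CC_p)$. We use the same $c$ for $\bt$. The inverse of $\exp_\tau$ gives the logarithm
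\[u_\tau:E(K)\lra\FF,\]
a homomorphism whose kernel is the torsion subgroup.

Dropping $\tau$ for the moment, recall that
\begin{equation}\label{eq:add}
\sigma(z+w)\sigma(z-w)=(\wp(w)-\wp(z))\sigma(z)^2\sigma(w)^2,\qquad \sigma(2z)=-\wp'(z)\sigma(z)^4.
\end{equation}
Recall also that
\begin{equation}\label{eq:cube}
\frac{\sigma(z_1+z_2+z_3)\sigma(z_1)\sigma(z_2)\sigma(z_3)}{\sigma(z_1+z_2)\sigma(z_1+z_3)\sigma(z_2+z_3)}
\end{equation}
is a rational function on $E^3$, with the divisor that the formula displays. These are identities of formal series, so they hold on $\DD$.

\begin{lemma}\label{lem:abel}
Let $t_1,\dots,t_n,t'_1,\dots,t'_n\in\DD$ with $\sum t_l=\sum t'_l$. Then $\prod_l\sigma(z+t_l)/\sigma(z+t'_l)$ is a rational function on $E^\tau$ with divisor $\sum_l\big[(\exp_\tau(-t_l))-(\exp_\tau(-t'_l))\big]$.
\end{lemma}
\begin{proof}
For the pairs $(t,t')$ and $(0,t+t')$ this is trivial if $tt'=0$. It follows from \eqref{eq:add} if $t+t'=0$, and from \eqref{eq:cube} otherwise. Repeated use of this case reduces both products to $\sigma(z)^{n-1}\sigma(z+\sum t_l)$.
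\end{proof}

\subsection{Heights and denominators}
Let $M_0\subset E(K)$ be a torsion-free subgroup of finite index. We choose it so that its points have non-singular reduction at every prime on our model, and lie in $\exp_\tau(p\DD)$ under each embedding $\tau$. For $0\neq P\in M_0$, the denominator of $x(P)$ is the square of an ideal $\dd(P)$. The formula for N\'eron's local heights \cite[Theorem VI.4.1]{sil} and their functional equations give
\begin{equation}\label{eq:den}
\dd(P+Q)\dd(P-Q)=(x(P)-x(Q))\,\dd(P)^2\dd(Q)^2,\qquad \dd(2P)=(2y(P))\,\dd(P)^4
\end{equation}
whenever the points involved are non-zero. Let $h_K$ be the class number of $K$, and let $\delta_P$ generate $\dd(P)^{h_K}$. Following Bernardi \cite{bern}, put $h_\tau(0)=0$ and
\[h_\tau(P)=\log_p\sigma_\tau(u_\tau(P))-h_K^{-1}\log_p\tau(\delta_P).\]
By \eqref{eq:add} and \eqref{eq:den}, $h_\tau$ satisfies the parallelogram law. It therefore extends to a quadratic form $E(K)\to\FF$. We write
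\[b_\tau(P,Q)=h_\tau(P+Q)-h_\tau(P)-h_\tau(Q),\]
and extend $u_\tau$ and $b_\tau$ to $E(K)\otimes\CC_p$ by linearity.

On the local units above $p$, a character $\lambda$ equals $s_\tau\log_p\circ\,\tau+s_\bt\log_p\circ\,\bt$. The pair $(s_\tau,s_\bt)\in\CC_p^2$ is arbitrary and determines $\lambda$. The $\ZZ_p$-extensions of $K$ correspond to the lines spanned by $\QQ_p$-valued characters. The cyclotomic line is $s_\tau=s_\bt$ and the anticyclotomic line is $s_\tau=-s_\bt$. A splitting of the Hodge filtration of $H^1_{\mathrm{dR}}(E^\tau/\CC_p)$ is the line spanned by $(x-e_\tau)\omega$, for a unique $e_\tau\in\CC_p$.

\begin{define}\label{def:ht}
Put $B_\tau=b_\tau+e_\tau\,u_\tau\otimes u_\tau$. The height pairing attached to $\lambda$ and to the splittings is
\[\langle\,,\,\rangle_\lambda=s_\tau B_\tau+s_\bt B_\bt.\]
Its determinant on a basis of $E(K)$ modulo torsion is $\Reg(\lambda)$.
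\end{define}

Up to a normalizing constant, this is the usual expression through sigma functions for the pairings of Mazur--Tate \cite{mt} and Nekov\'a\v{r} \cite{nek93}; compare \cite{mst,bpr,kob}.

Fix a norm $|\cdot|$ on $E(K)\otimes\mathbb R$. The next proposition is the only arithmetic input to the transcendence argument.

\begin{prop}\label{prop:W}
There are a subgroup $M\subset M_0$ of finite index, a number field $F\subset\CC_p$ and a constant $C$ with the following properties. We have $h_\tau(M)\subset p^2\oo$. For each $P\in M$, the number
\[W_\tau(P)=\sigma_\tau(u_\tau(P))\exp(-h_\tau(P))\]
lies in $\oo_F$, and all its complex absolute values are at most $\exp(C(1+|P|^2))$.
\end{prop}
\begin{proof}
By \eqref{eq:den}, the ideal class of $\dd(P)$ satisfies the parallelogram law. Hence $[\dd(mP)]=[\dd(P)]^{m^2}$. Take $M=mM_0$, with $m$ divisible by $h_K$ and by a large power of $p$. Then $h_\tau(M)\subset p^2\oo$, and $\dd(P)=(d_P)$ is principal for $0\neq P\in M$.

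By the choice of $\DD$, the quotient $\sigma_\tau(u_\tau(P))/\tau(d_P)$ is a unit of $\oo$, and its logarithm is $h_\tau(P)$. So $W_\tau(P)$ is $\tau(d_P)$ times one of the finitely many roots of unity in $\FF$. Let $F$ be generated over $\tau(K)$ by these roots of unity. Every complex absolute value of $W_\tau(P)$ equals $\mathbf N\dd(P)^{1/2}$. The logarithm of this number is $O(1+|P|^2)$, because the Weil height of $x(P)$ is. Finally, $W_\tau(0)=0$.
\end{proof}

\section{Theta products and a zero estimate}\label{sec:zero}

Let $T$ be $\{\tau\}$ or $\{\tau,\bt\}$. Put $g=\#T$ and $A=\prod_{\rho\in T}E^\rho$, and view $M^T$ as a subgroup of $A(\CC_p)$. For $z\in\DD^g$ and $a\in M^T$, put
\[\sigma(z)=\prod_\rho\sigma_\rho(z_\rho),\quad u(a)=(u_\rho(a_\rho))_\rho,\quad h(a)=\sum_\rho h_\rho(a_\rho),\quad W(a)=\prod_\rho W_\rho(a_\rho).\]
Let $b$ be the bilinear form attached to $h$. Let $\Theta=\sum_\rho\{a_\rho=0\}$ be the product theta divisor, and let $\Theta_a$ be its translate by $-a$. Thus $\sigma(z+u(a))$ is an equation for $\Theta_a$ on $\DD^g$. For an abelian subvariety $B\subset A$, let $B^\perp$ be the kernel of the surjection
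\[A\lra\mathrm{Pic}^0(B),\qquad a\longmapsto\oo_A(\Theta_a-\Theta)|_B.\]

In this section and the next, $X$ and $Y$ are subgroups of $M^T$ with fixed bases. We assume that $Y$ has rank two, with basis $y_1,y_2$, and that
\begin{equation}\label{eq:star}
\rank\big(X/(X\cap B)\big)>\rank\,(Y\cap B^\perp)\quad\text{for every abelian subvariety }B\neq A.
\end{equation}
For $g=1$ this says that $\rank X\geq3$.

\subsection{Theta products}
Let $\ba=(a_1,\dots,a_n)$ be a tuple of elements of $M^T$, with sum $y$. Put
\[f_\ba(z)=\prod_{l=1}^n\sigma(z+u(a_l))\exp(-h(a_l)),\qquad W_\ba(x)=\prod_{l=1}^nW(x+a_l).\]
Since $h$ is quadratic, for $x\in M^T$ we have
\begin{equation}\label{eq:Wa}
W_\ba(x)=f_\ba(u(x))\exp\big(-nh(x)-b(x,y)\big).
\end{equation}

\begin{prop}\label{prop:zero}
Fix $n,L\geq1$, and let $S$ be a sufficiently large integer. Let $\mathcal A$ be a family of $n$-tuples whose sums lie in $Y[LS]$. Suppose that for each $y$, the functions $f_\ba$ with $\ba\in\mathcal A$ of sum $y$ are linearly independent. Then the functions $W_\ba$, for $\ba\in\mathcal A$, are linearly independent on the finite set $X[(g+2)S]$.
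\end{prop}

The rest of this section proves the proposition. All varieties are over $\CC_p$.

\subsection{A semi-abelian variety}
The divisors $\Theta_{y_j}-\Theta$, for $j=1,2$, are algebraically equivalent to zero. By \cite[Chapter VII]{ser59} they define an extension
\[1\lra\Gm^2\lra G\stackrel{\pi}{\lra}A\lra0.\]
Identify the character group of $\Gm^2$ with $Y$. The push-out of $G$ along $y\in Y$ is then the extension attached to $\Theta_y-\Theta$.

The group $G$ acts on the associated $(\mathbb P^1)^2$-bundle $\overline G\to A$. Inside $\overline G$, it is the complement of four divisors $Z_j^0,Z_j^\infty$. The function field of $G$ is generated over that of $A$ by algebraically independent fibre coordinates $w_1,w_2$, with
\begin{equation}\label{eq:divw}
\divi(w_j)=\pi^*(\Theta_{y_j}-\Theta)+Z_j^0-Z_j^\infty.
\end{equation}
In particular $Z_j^0$ and $Z_j^\infty$ are numerically equivalent. As they are also disjoint, $Z_j^\infty$ is nef and its square is numerically trivial.

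The group law has the form $w_j(\gamma+\gamma')=w_j(\gamma)w_j(\gamma')\,c_j(\pi\gamma,\pi\gamma')$. Here $c_j$ is a rational function on $A\times A$ with divisor $(\mathrm{sum}^*-\mathrm{pr}_1^*-\mathrm{pr}_2^*)(\Theta_{y_j}-\Theta)$. Put $F_j(z)=\sigma(z+u(y_j))/\sigma(z)$. By \eqref{eq:cube}, the function $F_j(z+z')/(F_j(z)F_j(z'))$ is rational and has the same divisor as $c_j$. After rescaling $w_j$ we may assume that the two are equal. We obtain an analytic homomorphism
\[\varepsilon:\DD^g\lra G(\CC_p),\qquad w_j\circ\varepsilon=F_j,\]
lifting the exponential of $A$. It is defined on all of $\DD^g$, because the divisor of $F_j$ there is $\Theta_{y_j}-\Theta$, as required by \eqref{eq:divw}.

For $x\in X$, let $\tilde x\in G(\CC_p)$ be the translate of $\varepsilon(u(x))$ by the point
\[\big(\exp(-b(x,y_1)),\ \exp(-b(x,y_2))\big)\in\Gm^2(\CC_p).\]
The map $x\mapsto\tilde x$ is a homomorphism, and $\pi(\tilde x)=x$.

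Let $\ba\in\mathcal A$ have sum $k_1y_1+k_2y_2$. By Lemma \ref{lem:abel}, the quotient $R_\ba=f_\ba/(\sigma^nF_1^{k_1}F_2^{k_2})$ is a rational function on $A$, and $\Phi_\ba=R_\ba w_1^{k_1}w_2^{k_2}$ has divisor
\[\pi^*\Big(\sum_l\Theta_{a_l}-n\Theta\Big)+\sum_jk_j(Z_j^0-Z_j^\infty).\]
Thus $\Phi_\ba$ is a section of the nef divisor
\[\mathcal D=n\,\pi^*\Theta+LS\,(Z_1^\infty+Z_2^\infty).\]
By the assumption on $\mathcal A$, the $\Phi_\ba$ are linearly independent.

Translating $\varepsilon(z)$ by $t\in\Gm^2$ gives an analytic chart $(z,t)$ of $G$. In this chart $\sigma(z)^n$ is an equation for $\mathcal D$, and $\sigma^n\Phi_\ba=f_\ba(z)t_1^{k_1}t_2^{k_2}$. By \eqref{eq:Wa}, for $\Phi=\sum c_\ba\Phi_\ba\neq0$ and $x\in X$ we conclude that
\begin{equation}\label{eq:van}
\sum c_\ba W_\ba(x)=0\iff\tilde x\text{ lies on the effective divisor }Z=\divi(\Phi)+\mathcal D.
\end{equation}

\subsection{Proof of Proposition \ref{prop:zero}}
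For a subvariety $V\subset\overline G$, put $\deg V=\mathcal D^{\dim V}\cdot V\geq0$. This degree is invariant under translation. Since $(Z_j^\infty)^2\equiv0$, we have
\begin{equation}\label{eq:degG}
\deg\overline G\leq C_{n,L}\,S^2.
\end{equation}

Suppose that a non-trivial combination of the $W_\ba$ vanishes on $X[(g+2)S]$. Let $Z$ be the divisor in \eqref{eq:van}. We use the following form of B\'ezout's inequality: the irreducible components of any intersection of translates of $Z$ have total degree at most $\deg\overline G$. Indeed, finitely many translates define the intersection, and each is numerically equivalent to $\mathcal D$. Cutting a variety by one of them either leaves it unchanged or replaces it by varieties of no larger total degree.

For $0\leq i\leq g+2$, put
\[V_i=G\cap\bigcap_{x\in X[iS]}(Z-\tilde x).\]
These $g+3$ sets decrease, contain the origin, and have dimension at most $g+1$. So $\dim V_i=\dim V_{i+1}$ for some $i$. Let $V$ be a component of $V_{i+1}$ of that dimension, and put
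\[\mathcal E=\{\gamma\in G:\gamma+V\subset V_i\}=\bigcap_{v\in V}(V_i-v).\]
Then $\tilde x\in\mathcal E$ for all $x\in X[S]$. For $\gamma\in\mathcal E$, the translate $\gamma+V$ is one of the finitely many components of $V_i$. Hence $\mathcal E$ is a finite union of cosets of $H$, the identity component of the stabilizer of $V$. Note that $H\neq G$.

The set $\mathcal E$ is the part in $G$ of an intersection of translates of $Z$. The closures of its cosets are components of that intersection, and each has degree $\deg\overline H$. With $B=\pi(H)$, it follows that
\begin{equation}\label{eq:bez}
\#\big(X[S]\bmod B\big)\cdot\deg\overline H\leq\deg\overline G.
\end{equation}

Let $Y'\subset Y$ be the group of characters that are trivial on $H\cap\Gm^2$, and let $k$ be its rank. For $y\in Y'$, the image of $H$ in the push-out along $y$ splits that extension over $B$. So $Y'\subset B^\perp$. If $B=A$, this gives $Y'=0$ and $H=G$, which is false. Thus \eqref{eq:star} applies, and $X[S]$ has at least $S^{k+1}$ classes modulo $B$.

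The fibres of $\overline H\to B$ have dimension $2-k$. The divisor $Z_1^\infty+Z_2^\infty$ is ample on them, and $\Theta$ is ample on $B$. So
\[(Z_1^\infty+Z_2^\infty)^{2-k}\cdot(\pi^*\Theta)^{\dim B}\cdot\overline H\geq1.\]
All terms in the expansion of $\deg\overline H$ are non-negative, so $\deg\overline H\geq S^{2-k}$. Now \eqref{eq:degG} and \eqref{eq:bez} give $S^3\leq C_{n,L}S^2$, which fails for large $S$.\qed

\section{A six exponentials theorem for heights}\label{sec:det}

\begin{thm}\label{thm:six}
Let $X,Y\subset M^T$ satisfy \eqref{eq:star}, with $Y$ of rank two. Suppose that $y_*\in Y\otimes\CC_p$ satisfies
\[u(y_*)=0\qquad\text{and}\qquad b(x,y_*)=0\ \text{ for all }x\in X.\]
Then $y_*=0$.
\end{thm}

\begin{proof}
Suppose that $y_*\neq0$. After scaling $y_*$ and ordering the basis, we have $y_*=y_2-\xi y_1$ with $v_p(\xi)\geq0$. Since $u(y_2)=\xi u(y_1)$ and $u(y_1)\neq0$, we have $\xi\in\oo$. Define $\ell:Y\to\oo$ by $\ell(k_1y_1+k_2y_2)=k_1+k_2\xi$. The hypothesis then reads
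\begin{equation}\label{eq:ell}
u(y)=\ell(y)u(y_1),\qquad b(x,y)=\ell(y)b(x,y_1)\qquad(x\in X,\ y\in Y).
\end{equation}
Fix $L\geq1$, and choose $n\in\{3L,3L+1\}$ prime to $p$. Let $S$ be large in terms of $L$. The constants $C_1,C_2$ below depend on neither $L$ nor $S$.

\medskip\noindent\emph{Step 1: a non-zero determinant.}
Fix $0\neq P_0\in M$. Write each $y\in Y[LS]$ in one way as $a_1+\dots+a_L$ with $a_l\in Y[S]$. For $j\in\{1,\dots,L\}^T$ and $1\leq l\leq L$, let $q_l\in M^T$ have $\rho$-component $P_0$ if $l\leq j_\rho$, and $0$ otherwise. Put
\[\ba(y,j)=(a_1,\dots,a_L,q_1,\dots,q_L,-q_1,\dots,-q_L),\]
with a zero appended if $n=3L+1$. This $n$-tuple has sum $y$.

By \eqref{eq:add}, the function $f_{\ba(y,j)}$ is the product of a non-zero constant, a non-zero function depending only on $y$, and
\[\prod_\rho\big(\wp_\rho(z_\rho)-\wp_\rho(u_\rho(P_0))\big)^{j_\rho}.\]
So for fixed $y$ these functions are linearly independent. The family $\mathcal A$ of all the $\ba(y,j)$ has
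\[N=(LS+1)^2L^g\]
members. By Proposition \ref{prop:zero}, there are $x_1,\dots,x_N\in X[(g+2)S]$ such that
\[\Delta=\det\big(W_\ba(x_i)\big)_{1\leq i\leq N,\ \ba\in\mathcal A}\neq0.\]

\medskip\noindent\emph{Step 2: an upper bound for $v_p(\Delta)$.}
Each entry of the matrix is a product of $n\leq4L$ values of $W$. These values are taken at points of norm $O(S)$, with an implied constant independent of $L$. By Proposition \ref{prop:W}, $\Delta$ lies in $\oo_F$ and its complex absolute values are at most $N!\exp(C_1LS^2N)$. Since $p^{v_p(\Delta)}\leq|\mathbf N_{F/\QQ}\Delta|$, we get
\begin{equation}\label{eq:upper}
v_p(\Delta)\leq C_2N\,(LS^2+\log N).
\end{equation}

\medskip\noindent\emph{Step 3: a lower bound for $v_p(\Delta)$.}
Consider the space $\sigma^n\cdot H^0(A_{/\FF},\oo_A(n\Theta))$ of analytic functions on $\DD^g$. It has dimension $n^g$ over $\FF$. Its unit ball for the Gauss norm is a free $\oo$-module; let $\phi_1,\dots,\phi_{n^g}$ be a basis.

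Let $\ba=(a_1,\dots,a_n)\in\mathcal A$ have sum $y$. Since $p\nmid n$, the vectors $t_l=u(a_l)-u(y)/n$ lie in $\DD^g$, and their sum is zero. By Lemma \ref{lem:abel}, the function
\[f_\ba(z-u(y)/n)=\prod_l\sigma(z+t_l)\exp(-h(a_l))\]
belongs to the space above, and its Gauss norm is at most $1$. Hence
\begin{equation}\label{eq:kappa}
f_\ba(z)=\sum_{m=1}^{n^g}\kappa_{\ba,m}\,\phi_m(z+u(y)/n)\qquad\text{with }\kappa_{\ba,m}\in\oo.
\end{equation}

For $x\in X$, define a power series in one variable $t$ by
\[\psi_{x,m}(t)=\phi_m\big(u(x)+t\,u(y_1)/n\big)\exp\big(-nh(x)-t\,b(x,y_1)\big).\]
We have $u(y_1)/n\in p\DD^g$ and $h(x),b(x,y_1)\in p^2\oo$. Therefore $\psi_{x,m}(t)=\sum_{k\geq0}p^k\beta_{x,m,k}\,t^k$ with all $\beta_{x,m,k}\in\oo$. Combining \eqref{eq:Wa}, \eqref{eq:ell} and \eqref{eq:kappa} gives
\[W_\ba(x)=\sum_m\kappa_{\ba,m}\,\psi_{x,m}(\ell(y))=\sum_{m,k}\beta_{x,m,k}\cdot p^k\cdot\kappa_{\ba,m}\,\ell(y)^k.\]

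The matrix defining $\Delta$ is thus the product of an integral matrix, the diagonal matrix $(p^k)$ indexed by the pairs $(m,k)$, and another integral matrix. Truncate the sum over $k$, apply the Cauchy--Binet formula, and pass to the limit. Every term involves $N$ distinct pairs $(m,k)$, and each $k$ occurs in only $n^g$ pairs. So
\begin{equation}\label{eq:lower}
v_p(\Delta)\geq\sum_{i=0}^{N-1}\Big\lfloor\frac{i}{n^g}\Big\rfloor\geq N\Big(\frac{N}{2n^g}-2\Big)\geq N\Big(\frac{L^2S^2}{2\cdot4^g}-2\Big).
\end{equation}

\medskip
Divide \eqref{eq:upper} and \eqref{eq:lower} by $NS^2$ and let $S\to\infty$. We find $L\leq2\cdot4^gC_2$. This is a contradiction, since $L$ was arbitrary.
\end{proof}

\section{Non-degeneracy of the height pairing}\label{sec:main}

Assume $\mathbf{(H)}$ from now on. Recall that $\mathcal R=\ker u_\tau\cap\ker u_\bt$ in $E(K)\otimes\CC_p$. If $r=2$, then $\dim\mathcal R\leq1$.

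If $E$ is defined over $\QQ$, complex conjugation $P\mapsto\overline P$ acts on $E(K)$, and
\begin{equation}\label{eq:conj}
u_\bt(P)=u_\tau(\overline P),\qquad b_\bt(P,Q)=b_\tau(\overline P,\overline Q).
\end{equation}
By $\mathbf{(H)}$, both eigenspaces of conjugation on $E(K)\otimes\QQ$ are non-zero. Call them $U$ and $U'$, where $\dim U=r-1$ and $\dim U'=1$. If $r=3$, then \eqref{eq:conj} shows that $\mathcal R$ is the line $\ker u_\tau\cap(U\otimes\CC_p)$.

\subsection{Arbitrary primes}

\begin{thm}\label{thm:B}
No non-zero $y\in\mathcal R$ lies in the radicals of both $b_\tau$ and $b_\bt$. Consequently, for $\lambda$ outside a subspace of dimension at most one, no non-zero element of $\mathcal R$ lies in the radical of $\langle\,,\,\rangle_\lambda$. If $r=3$, this subspace is zero, the cyclotomic line or the anticyclotomic line.
\end{thm}
\begin{proof}
Suppose first that $r=3$. Take $T=\{\tau\}$, $X=M$ and $Y=M\cap U$. Then \eqref{eq:star} holds, and Theorem \ref{thm:six} gives the first assertion.

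Suppose next that $r=2$. Take $T=\{\tau,\bt\}$ and $X=M\times M$, and let $Y$ be the diagonal copy of $M$. Then $A$ is the base change of $\mathrm{Res}_{K/\QQ}E$, and $Y$ is Zariski dense in $A$. We check \eqref{eq:star}. For $B=0$ it reads $4>2$. If $\dim B=1$, one of the two factors of $A$ maps to $A/B$ by an isogeny, so $X/(X\cap B)$ has rank at least two. On the other hand, $B^\perp$ is a proper algebraic subgroup of $A$, so $Y\cap B^\perp$ has rank at most one by density. Theorem \ref{thm:six} again gives the first assertion.

If $\mathcal R=\CC_p\,y\neq0$, the linear map
\[\lambda\longmapsto\langle\,\cdot\,,y\rangle_\lambda=s_\tau b_\tau(\cdot,y)+s_\bt b_\bt(\cdot,y)\]
is therefore non-zero, and its kernel has dimension at most one. If $r=3$, then by \eqref{eq:conj} the right side is $(s_\tau+s_\bt)b_\tau(\cdot,y)$ on $U$ and $(s_\tau-s_\bt)b_\tau(\cdot,y)$ on $U'$. This gives the last assertion.
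\end{proof}

\subsection{Supersingular primes}
Consider an elliptic curve over $\QQ_p$ with good supersingular reduction. The characteristic polynomial $t^2-a_pt+p$ of Frobenius on its de Rham cohomology is an Eisenstein polynomial. So neither eigenline is defined over $\QQ_p$. Each eigenline is therefore a splitting of the Hodge filtration, and its parameter $e$ lies outside $\QQ_p$. The following lemma is the rationality argument familiar from rank one.

\begin{lemma}\label{lem:rat}
Let $b$ be a symmetric bilinear form and $u$ a linear form on a finite-dimensional $\QQ_p$-space $V$. Let $e\in\CC_p\smallsetminus\QQ_p$, and put $B=b+e\,u\otimes u$ on $V\otimes\CC_p$.
\begin{itemize}
\item[(i)] If $y\in V$ and $B(y,y)=0$, then $u(y)=0$.
\item[(ii)] $\rad B=(\rad b\cap\ker u)\otimes\CC_p$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is clear. For (ii), let $y\in\rad B$, so that $b(y,\cdot)=-e\,u(y)\,u$. It suffices to show that $u(y)=0$. If not, then $u$ lies in the image of $b$ over $\CC_p$, hence also over $\QQ_p$. Write $u=b(w,\cdot)$ with $w\in V$. Then $u(y)=b(y,w)=-e\,u(y)u(w)$, which forces $e\in\QQ_p$.
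\end{proof}

\begin{thm}\label{thm:A}
The form $\Reg$ is non-zero in each of the following cases.
\begin{itemize}
\item[(a)] The prime $p$ splits in $K$, the curve $E$ has good supersingular reduction at both primes above $p$, and the splittings are Frobenius eigenlines.
\item[(b)] The curve $E$ is defined over $\QQ$ with good supersingular reduction at $p$, and both splittings come from the same Frobenius eigenline of $E/\QQ_p$.
\end{itemize}
\end{thm}
\begin{proof}
(a) Here $\FF=\QQ_p$, so Lemma \ref{lem:rat} applies to $B_\tau$ and $B_\bt$. Suppose that $\det(s_\tau B_\tau+s_\bt B_\bt)$ vanishes identically. Then $B_\tau$ is degenerate. Its radical is defined over $\QQ_p$ and is contained in the hyperplane $\ker u_\tau$. We claim that $\rad B_\tau\cap\mathcal R\neq0$.

If $\dim\rad B_\tau\geq2$, then $r=3$ and $\rad B_\tau=\ker u_\tau$, which contains the line $\mathcal R$. Otherwise $\rad B_\tau$ is spanned by a $\QQ_p$-rational vector $y$, and the adjugate matrix of $B_\tau$ is a non-zero multiple of $yy^{\mathsf t}$. The coefficient of $s_\tau^{r-1}s_\bt$ in the determinant is then a non-zero multiple of $B_\bt(y,y)$. Hence $B_\bt(y,y)=0$, and Lemma \ref{lem:rat}(i) gives $u_\bt(y)=0$. So $y\in\mathcal R$, which proves the claim.

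By symmetry, $\rad B_\bt\cap\mathcal R\neq0$. Since $\dim\mathcal R\leq1$, the space $\mathcal R$ is a line contained in the radicals of both $b_\tau$ and $b_\bt$. This contradicts Theorem \ref{thm:B}.

(b) By (a), we may assume that $p$ does not split. The non-trivial automorphism of $\FF/\QQ_p$ then exchanges $\tau$ and $\bt$. By \eqref{eq:conj}, on each of $U$ and $U'$ the form $b_\tau$ is $\QQ_p$-valued. On each of them, $u_\tau$ is a $\QQ_p$-valued linear form times a non-zero scalar whose square lies in $\QQ_p$. So Lemma \ref{lem:rat} applies to the restrictions of $B_\tau$ to $U$ and to $U'$.

Let $Q$ span $U'$, and put $m=B_\tau(Q,Q)$. Then $m\neq0$ by Lemma \ref{lem:rat}(i). In a basis of $U$, let $J$ be the matrix of $B_\tau|_U$ and let $a$ be the column vector of $B_\tau(\cdot,Q)|_U$. With $s=s_\tau+s_\bt$ and $t=s_\tau-s_\bt$, the matrix of $\langle\,,\,\rangle_\lambda$ is
\[\begin{pmatrix}sJ&ta\\ ta^{\mathsf t}&sm\end{pmatrix}.\]
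If $\det J\neq0$, the coefficient of $s^r$ in its determinant is non-zero. By Lemma \ref{lem:rat}(i), this covers the case $r=2$.

Suppose that $r=3$ and $\det J=0$. By Lemma \ref{lem:rat}(ii), the radical of $J$ is the line $\mathcal R=\CC_p\,y$. So $\mathrm{adj}\,J=\mu\,yy^{\mathsf t}$ with $\mu\neq0$, and the determinant equals
\[-st^2\,a^{\mathsf t}(\mathrm{adj}\,J)\,a=-\mu\,st^2\,b_\tau(y,Q)^2.\]
If this vanished, $y$ would lie in the radical of $b_\tau$, and by \eqref{eq:conj} also in that of $b_\bt$. This again contradicts Theorem \ref{thm:B}.
\end{proof}

A non-zero binary form of degree $r$ vanishes on at most $r$ lines, so Theorem A follows.

\begin{rem}\label{rem:limit}
Let $E/\QQ$ have rank two and supersingular reduction at $p$. By Lemma \ref{lem:rat}, its cyclotomic regulator is non-zero exactly when the conclusion of Theorem \ref{thm:six} holds for $g=1$ and $X=Y$ of finite index in $E(\QQ)$. In that case \eqref{eq:star} becomes an equality. The proof of Proposition \ref{prop:zero} then ends with $S^2\leq C_{n,L}S^2$, which is no contradiction. This is the gap between six exponentials and four exponentials, and we do not know how to close it here.
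\end{rem}

\section{Fine Selmer groups and the height pairing}\label{sec:fine}

Assume $\mathbf{(H)}$ with $r=3$, and let $p$ be an odd prime of good reduction. Let $\Sigma$ be the set of primes of $K$ that divide $p$ or the conductor of $E$. Let $G_\Sigma$ be the Galois group of the maximal extension of $K$ unramified outside $\Sigma$. Put $V=T_pE\otimes\QQ_p$ and
\[R=\ker\Big(H^1(G_\Sigma,V)\lra\bigoplus_{v\in\Sigma}H^1(K_v,V)\Big).\]
We have $H^2(K_v,V)=0$ for all $v\in\Sigma$, and $H^1(K_v,V)=0$ for $v\nmid p$. Poitou--Tate duality therefore gives a perfect pairing $\langle\,,\,\rangle_{\mathrm{PT}}$ between $H^2(G_\Sigma,V)$ and $R$.

We use the standard description of heights as Bockstein maps; see \cite{pr92,nek93}, \cite[\S11.3]{nek06} and, for fine Selmer groups, \cite{pr93,wut}. It says the following. If $\lambda$ is $\QQ_p$-valued, $x,y\in E(K)\otimes\QQ_p$, and $y\in R$, then
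\begin{equation}\label{eq:bock}
\langle x,y\rangle_\lambda=\langle\lambda\cup x,\,y\rangle_{\mathrm{PT}}
\end{equation}
up to a non-zero normalizing constant. This comparison was not needed for Theorems A and B.

Let $K_\infty/K$ be the $\ZZ_p$-extension cut out by $\lambda$. Let $\Lambda$ be its Iwasawa algebra and $\gamma$ a topological generator of its Galois group. Let $\mathcal Y$ be the Pontryagin dual of the fine Selmer group of $E[p^\infty]$ over $K_\infty$.

\begin{cor}\label{cor:fine}
Suppose that $K_\infty$ is not the possible exception in Theorem \ref{thm:B}. Then $\Sha(E/K)[p^\infty]$ is finite if and only if $\mathcal Y$ is $\Lambda$-torsion and $\gamma-1$ divides its characteristic power series exactly once.
\end{cor}
\begin{proof}
Let $\mathcal H$ be the localization of $H^2(G_\Sigma,T_pE\otimes\Lambda)$ at the prime $(\gamma-1)$. It is a finitely generated module over a discrete valuation ring with residue field $\QQ_p$. The corresponding local $H^2$ groups vanish by Nakayama's lemma. By Poitou--Tate duality, $\mathcal H$ is therefore also the localization of $\mathcal Y$. So the condition on $\mathcal Y$ says that $\mathcal H$ has length one. There is an exact sequence
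\[H^1(G_\Sigma,V)\lra\mathcal H\xrightarrow{\ \gamma-1\ }\mathcal H\lra H^2(G_\Sigma,V)\lra0,\]
and the composite of the first and third maps is a non-zero multiple of $x\mapsto\lambda\cup x$.

Suppose that $\Sha(E/K)[p^\infty]$ is finite. Then $R\otimes\CC_p=\mathcal R$ is a line. Hence $H^2(G_\Sigma,V)$ is a line and $\mathcal H$ is cyclic. By Theorem \ref{thm:B} and \eqref{eq:bock}, the map $x\mapsto\lambda\cup x$ is non-zero. So some generator of $\mathcal H$ is killed by $\gamma-1$, and $\mathcal H$ has length one.

Conversely, suppose that $\mathcal H$ has length one. Then $\dim H^2(G_\Sigma,V)=1$, and the global Euler characteristic formula gives $\dim H^1(G_\Sigma,V)=3$. Thus $E(K)\otimes\QQ_p$ is all of $H^1(G_\Sigma,V)$, and $\Sha(E/K)[p^\infty]$ is finite.
\end{proof}

When $p$ splits in $K$, the two $\ZZ_p$-extensions ramified at a single prime above $p$ are neither cyclotomic nor anticyclotomic. Corollary \ref{cor:fine} therefore always applies to these towers, which are the ones considered for $\Gm$ in \cite{buy}.

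\end{document}
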